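\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Families of affine surfaces with isomorphic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a flat affine morphism onto a smooth complex curve, whose fibers are all isomorphic to one smooth affine surface $V$ with $b_1(V)=0$, is locally trivial in the \'etale topology. For the affine plane this is Sathaye's theorem. The result covers all generalized Danielewski surfaces and all smooth surfaces with a trivial Makar-Limanov invariant. For an arbitrary smooth affine surface, we show that the only obstruction to local triviality lies in the first cohomology group. The main tool is an extension of the Abhyankar--Moh theory from the plane to every smooth surface $\ba^1$-fibered over the line.
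\end{abstract}

\maketitle

\section*{Introduction}

A generalized Danielewski surface is an affine surface $\ba^1$-fibered over the line, with reduced fibers of which at most one is reducible. In \cite{DubE}, Dubouloz gave explicit equations for these surfaces and singled out those with a trivial Makar-Limanov invariant. Varying the coefficients of the equations produces families. One would like to know whether there are other families, and first of all whether a family can be nontrivial when its members are all isomorphic.

Following Kraft and Russell \cite{KR}, we call a flat affine morphism $f:X\to C$ of complex varieties a \emph{$V$-fibration} if all its closed fibers are isomorphic, as schemes, to a given variety $V$. It is a \emph{$V$-bundle} if it is locally trivial in the \'etale topology. For compact complex manifolds, the corresponding notions agree by the theorem of Fischer and Grauert \cite{FG}. In the affine case, a $V$-fibration is a bundle over a dense open subset of $C$ \cite{KR}. Infinitesimal methods say nothing at the remaining points, because a smooth affine variety has no infinitesimal deformations.

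Sathaye's theorem \cite{Sat}, completed in \cite{KZ}, says that an $\ba^2$-fibration over a smooth curve is a bundle. It fails in positive characteristic \cite{As}, and there are $\ba^3$-fibrations over the line which are not Zariski locally trivial \cite{OAI}. Families of other $\ba^1$-fibered surfaces have been studied mainly under the assumption that they admit a relative normal crossing completion \cite{FKZ,GMM}. Here we settle the problem over a curve for every smooth affine surface.

\begin{thm}\label{Main}
Let $V$ be a smooth affine surface and let $f:X\to C$ be a $V$-fibration over a smooth curve.

1) If $b_1(V)=0$, then $f$ is a $V$-bundle.

2) In general, $f$ is a $V$-bundle if and only if, for every $o\in C$ and every $s$ close to $o$, the specialization map $H^1(X_s,\bz)\to H^1(X_o,\bz)$ (see \ref{Top}) is bijective.
\end{thm}

\noindent Assertion 1) applies to generalized Danielewski surfaces, to smooth surfaces with a trivial Makar-Limanov invariant and to $\bq$-homology planes. The condition in 2) can fail for $V=\bc^*\times\ba^1$ (example \ref{Counter}).

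Section 1 attaches a rational number $a$ to every surjective $\ba^1$-fibration $V\to\ba^1$. Its sign detects the Makar-Limanov invariant (theorem \ref{Criterion}).

\begin{thm}
The surface $V$ has a trivial Makar-Limanov invariant if and only if $a>0$.
\end{thm}

\noindent Section 2 contains the main step. An $\ba^1$-fibration of the generic fiber of $f$ specializes to a polynomial, of some degree $m$, in an $\ba^1$-fibration of the special fiber. We establish a formula
\[
\sum_{i}(n_i-1)\rho_i=(m-1)\,a,
\]
in which $m=\prod n_i$ and the $\rho_i$ come from a Puiseux expansion, and we prove that $\rho_i\geq0$. It follows that $m=1$ if $a\leq0$, and that $m$ can be lowered to $1$ by changing the fibration if $a>0$. In section 3 we deduce theorem \ref{Main} for surfaces fibered over the line. For ordinary Danielewski surfaces, the fibers may even be allowed to vary.

\begin{thm}\label{Dan}
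Let $n\geq2$ and let $f:X\to C$ be a flat affine morphism onto a smooth curve. Suppose that each closed fiber is isomorphic to a surface $xy=p(z)$, for some polynomial $p$ of degree $n$ with simple roots. Then, \'etale locally on $C$, $X$ is isomorphic to a hypersurface
\[
xy=z^n+c_1z^{n-1}+\cdots+c_n,\qquad c_i\in\cO(C).
\]
\end{thm}

\noindent The other surfaces are easier, and are treated in section 4.

Approximate roots are due to Abhyankar and Moh \cite{AM}, and the idea of using them over a discrete valuation ring is Sathaye's \cite{Sat}. The reversions of section 1 are an algebraic form of those of Danilov and Gizatullin, see \cite{DG,BD}. In section 4 we study the pole of the derivation $d/dt$, as Perepechko \cite{Per} does for automorphism groups.

\section{Rulings and monic functions}

All fields have characteristic zero.

\subsection{Lemniscates and approximate roots}

Let $\Omega$ be an algebraically closed field with a nontrivial valuation $|\cdot|$, of any rank and of residue characteristic zero. For a nonconstant $g\in\Omega[z]$, the set $E(g)=\{|g|\leq1\}$ is a finite disjoint union of closed discs. If one of them is identified with the unit disc, then $g$ has integral coefficients and a nonconstant reduction. We denote by $\cO(g)$ the ring of polynomials bounded by $1$ on $E(g)$.

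\begin{lem}\label{Division}
The ring $\cO(g)$ is stable under Euclidean division by $g$.
\end{lem}

\begin{proof}
Write $h\in\cO(g)$ as $\sum r_ig^i$ with $\deg r_i<\deg g$. Let $c$ be an integral element whose residue is not a critical value of any reduction of $g$. A root $\alpha$ of $g-c$ is simple, and $|g'(\alpha)|^{-1}$ is the radius of the disc containing it. So the Lagrange polynomial $(g-c)/(g'(\alpha)(z-\alpha))$ lies in $\cO(g)$. The polynomial $\sum r_ic^i$ interpolates $h$ at these roots, hence lies in $\cO(g)$. Taking several $c$ with distinct residues, we get $r_i\in\cO(g)$ for all $i$.
\end{proof}

Suppose that $Q$ and $g^d$ are polynomials over a field with the same leading term. The \emph{approximate $d$-th root} of $Q$ is the unique polynomial $\gamma$ with the same leading term as $g$ such that $\deg(Q-\gamma^d)<(d-1)\deg g$. It is the polynomial part of the Laurent series $Q^{1/d}$ in $z^{-1}$.

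\begin{lem}\label{Root}
A $\bq$-algebra of polynomials which contains $Q$ and $g$, and is stable under Euclidean division by $g$, contains $\gamma$.
\end{lem}

\begin{proof}
We have $Q^{1/d}=g+\sum_{j\geq1}\binom{1/d}{j}(Q-g^d)^j/g^{dj-1}$. The polynomial part of each fraction is a Euclidean quotient, and it vanishes for large $j$.
\end{proof}

\subsection{Monic functions}

Let $Y=\Spec A$ be a smooth geometrically connected affine surface over a field $K$.

\begin{defn}
A \emph{ruling} of $Y$ is an element $x\in A$ such that $A\cap K(x)=K[x]$ and $A\otimes_{K[x]}K(x)=K(x)[z]$ for some $z$. We call $z$ a \emph{coordinate}.
\end{defn}

Thus a ruling is a surjective $\ba^1$-fibration $Y\to\ba^1$. We use the following standard facts on a surface with a ruling, see \cite{Miy}. Its units are constant. Over $\bar K$, every fiber is set-theoretically a disjoint union of affine lines, and the Picard group is generated by these lines, with the fibers as only relations. The kernels of the nonzero locally nilpotent derivations are then the rings $\bar K[y]$, where $y$ is a ruling.

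The degree of an element of $A$ means its degree in $z$. The coefficients of $z^j$ in the elements of degree $\leq j$ form a fractional ideal $\ell_jK[x]$. We take for $\ell_j$ a quotient of monic polynomials.

Let $\Lambda$ be either $K[x]$ or, when $K=\bc((t))$, the Tate algebra $K\langle x\rangle$. It is a principal ideal domain. We put $A_\Lambda=A\otimes_{K[x]}\Lambda$. This is a regular domain, and its closed fibers over $\Lambda$ are fibers of $x$.

\begin{defn}
An element $P\in A_\Lambda\setminus\Lambda$ is \emph{monic} if $A_\Lambda/(P)$ is finite over $\Lambda$.
\end{defn}

\begin{lem}\label{Monic}
1) The ring $A$ contains monic elements.

2) Let $P\in A_\Lambda$ be monic of degree $d$. Then $A_\Lambda$ is finite over $\Lambda[P]$ and stable under Euclidean division by $P$. The leading coefficient of $P$ generates $\ell_d\Lambda$, and $\ell_{j+d}\Lambda=\ell_j\ell_d\Lambda$ for all $j$.
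\end{lem}

\begin{proof}
1) Complete $Y$ to a $\mathbb P^1$-fibration over $\ba^1$ and contract the vertical boundary components. We get a surface with rational singularities, in which the complement of $Y$ is a relatively ample section $H\simeq\ba^1$. For $k$ large and divisible, $\cO(kH)$ is trivial on $H$, and by Serre vanishing it has a section without zeros on $H$. This section is monic.

2) Let $\tilde Y$ be the normalization of $\Spec\Lambda[P]$ in $\Frac A_\Lambda$. Let $Y^\circ$ be obtained from $\Spec A_\Lambda$ by deleting the fiber components on which $P$ is constant. By Zariski's Main Theorem, $Y^\circ$ is open in $\tilde Y$, and it contains the generic fiber. The curve $\{P=0\}\subset Y^\circ$ is finite over $\Lambda$, so it is the whole zero set of $P$ on $\tilde Y$. Every vertical irreducible curve of $\tilde Y$ meets this zero set. It therefore contains a fiber component of $Y^\circ$, and equals it because $P$ is finite on this component. So $Y^\circ=\tilde Y$ and $A_\Lambda=\cO(\tilde Y)$.

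Consequently, a polynomial in $\Frac(\Lambda)[z]$ belongs to $A_\Lambda$ if and only if, for every closed point $c$ of $\Spec\Lambda$, it belongs to $\cO(P)$ over an algebraic closure of the completion of $\Frac\Lambda$ at $c$. Now lemma \ref{Division} gives the stability under division, which implies the last assertion.
\end{proof}

\begin{para}\label{Invariants}
Let $d$ be the degree of a monic element of $A$, and put
\[
e=-\frac{\deg\ell_d}{d},\qquad\delta_j=je+\deg\ell_j .
\]
The numbers $\delta_j$ do not depend on $z$. They are $d$-periodic, and nonnegative since $\ell_j^d\in\ell_d^jK[x]$. The ring $\gr A=\bigoplus\ell_jK[x]z^j$ is finite over $K[x,\ell_dz^d]$. If $j>0$ and $\delta_j=0$, it is also finite over $K[x,\ell_jz^j]$, so that every element with leading term $\ell_jz^j$ is monic. Hence the degrees of the monic elements are the positive multiples of an integer $N$, and $Ne\in\bz$. We define
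\[
a=1-\frac2N\sum_{j=0}^{N-1}\delta_j .
\]
These invariants are unchanged by extension of $K$.
\end{para}

\begin{example}
For the ruling $x$ of the Danielewski surface $x^ky=p(z)$, with $\deg p=n\geq2$, we have $\ell_j=x^{-k\lfloor j/n\rfloor}$. So $N=n$ and $a=1-k(n-1)/n$.
\end{example}

\begin{para}\label{Reduced}
For $0\leq j\leq N$, there is a unique $b_j\in A$ of the form
\[
b_j=\ell_jz^j+\sum_{i<j}c_{ij}z^i,\qquad c_{ij}\in K(x),\quad\deg c_{ij}<\deg\ell_i .
\]
Setting $b_{j+N}=b_jb_N$, we obtain a $K[x]$-basis of $A$, the \emph{reduced basis} of $(x,z)$. The algebra $A$ is determined by the relations $b_ib_j=\sum_{k\leq i+j}\gamma_{ijk}(x)b_k$ for $i,j<N$. We call the coefficients of the polynomials $\gamma_{ijk}$ the \emph{structure constants} of $(x,z)$.

Let $\delta=\max\delta_j$, and give $x$ and $z$ the weights $1$ and $e+\delta$. Then $b_k$ has weight $k\delta+\delta_k$, attained only by its leading term. Hence $\deg\gamma_{ijk}\leq2N\delta$. So the number of structure constants is bounded in terms of $N$ and $\delta$.
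\end{para}

\begin{lem}\label{Lambda}
Let $L\simeq\ba^1_K$ be a fiber component of $\Spec A_\Lambda$. The number $\lambda(L)=\deg(P|_L)/\deg P$ is the same for all monic $P\in A_\Lambda$. If $K$ is algebraically closed, then $\lambda$ induces a homomorphism $\Pic Y\to\bq/\bz$, and the order $N_1$ of its image has the same prime divisors as $N$.
\end{lem}

\begin{proof}
For $h\in A_\Lambda$, the $i$-th coefficient of the characteristic polynomial of $h$ over $\Lambda[P]$ has degree at most $i\deg h/\deg P$ in $P$. So $\deg(h|_L)\deg P\leq\deg(P|_L)\deg h$. Applying this to two monic elements, in both orders, proves the first assertion. A whole fiber has $\lambda=1$, so $\lambda$ is defined on $\Pic Y$ modulo $\bz$, and $N_1$ divides $N$.

Suppose that a prime $p$ divides $N$ but not $N_1$. Then $p$ divides every $N\lambda(L)$, and no fiber is divisible by $p$. Let $P$ be $b_N$ plus a general constant, and fix $c\in K$. Over $K((x-c))$ we have $P=\ell_N\prod F$, where the $F$ are irreducible with leading coefficient $1$. Each component $L$ of the fiber over $c$ accounts for $N\lambda(L)$ factors, one for each branch of $\{P=0\}$ meeting $L$.

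The components $L$ correspond to the Galois orbits of discs of $E(P)$. The roots of a factor attached to $L$ are equally distributed among the discs of this orbit. So the order of $F$ along a component $L'$ is an integer depending only on $L$ and $L'$. Since $P$ has order $0$ along $L'$, the order of $\ell_N$ along $L'$ is divisible by $p$. Choosing $L'$ of multiplicity prime to $p$, we see that $p$ divides the order of $\ell_N$ at $c$.

As $c$ is arbitrary, $\ell_N=\ell^p$ for some $\ell\in K(x)$. Let $g_c$ be the product of $\ell$ and of $N\lambda(L)/p$ factors attached to each $L$. Then $E(g_c)=E(P)$. By lemmas \ref{Division} and \ref{Root}, the approximate $p$-th root of $P$ lies in $\cO(P)$ for every $c$, hence in $A$. This gives $\delta_{N/p}=0$, a contradiction.
\end{proof}

\subsection{Surfaces with a trivial Makar-Limanov invariant}

Over an algebraically closed field, condition 3) below means that the Makar-Limanov invariant of $Y$ is trivial.

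\begin{thm}\label{Criterion}
For a ruling $x$ of $Y$, the following are equivalent.

1) $a>0$.

2) After a translation of $x$, and for a suitable coordinate, $\ell_j=x^{-\lfloor je\rfloor}$ for all $j$.

3) There is a ruling $y\notin K[x]$.

\noindent In this case $\delta_j$ is the fractional part $\{je\}$, we have $a=1/N$, and for every coordinate the element $b_N$ of the reduced basis is a ruling.
\end{thm}

\begin{proof}
1)$\Rightarrow$2). For $c\in\bar K$, let $\nu_c$ be the order at $c$ and put $e_c=-\nu_c(\ell_N)/N$. Then $\delta_j$ is the sum of the numbers $je_c+\nu_c(\ell_j)\in\{je_c\}+\bz_{\geq0}$. The mean value of $\delta_j$ is less than $1/2$, while that of $\{je_c\}$ is $(n-1)/2n$ if $e_c$ has denominator $n$. So at most one $e_c$ is not an integer. The corresponding point is then rational, and we may assume that it is $0$.

Let $n$ be the denominator of $e_0$. It divides $N$. The nonnegative integers $\delta_j-\{je\}$, $0\leq j<N$, have sum less than $N/2n$, and they are positive for $j=n,2n,\ldots,N-n$. Hence $N=n$, and they all vanish. Replacing $z$ by $z\prod_{c\neq0}(x-c)^{-e_c}$ gives 2). Note that 2) implies that $\delta_j=\{je\}$, that $N$ is the denominator of $e$, and that $a=1/N$.

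2)$\Rightarrow$3). Multiplying a coordinate by an element of $K(x)^*$ changes its reduced basis only by constants. So we may assume 2) for the given coordinate. For the weights $1$ and $e$, the element $y=b_N$ is $x^{-Ne}z^N$ plus terms of negative weight. The generic fiber of $y$ is a smooth curve, finite of degree $N$ over the $x$-line. Along it, $z^N\sim yx^{Ne}$ at infinity, so it is totally ramified there. The discriminant of the basis $b_0,\ldots,b_{N-1}$ has degree $N(N-1)e-2\sum_{j<N}\lfloor je\rfloor=N-1$. By Hurwitz's formula the curve is an affine line. As $A$ is finite over $K[x,y]$, the element $y$ is a ruling.

3)$\Rightarrow$1). A general fiber of $y$ is a line on which $x$ is not constant. So $y$ is monic, say of degree $d$. A locally nilpotent derivation with kernel $K[y]$ induces a nonzero locally nilpotent derivation of $\gr A$ which kills $\ell_dz^d$. The geometric generic fiber of $\ell_dz^d$ on $\Spec\gr A$ is therefore a disjoint union of lines. It has degree $d$ over the $x$-line, with discriminant of degree $2\sum_{j<d}\delta_j=d(1-a)$. So its Euler characteristic is $da$, and $a>0$.
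\end{proof}

When $a>0$, we call the rulings $b_N$ obtained from the various coordinates the \emph{reversions} of $x$.

\begin{prop}\label{Connect}
Suppose that $K$ is algebraically closed and that $a>0$. Then every ruling $y$ is obtained from $x$ by finitely many reversions and affine substitutions. All rulings have the same invariants $N$ and $a$.
\end{prop}

\begin{proof}
We use induction on the degree $d$ of $x$ on a general fiber of $y$. If $d=0$, there is nothing to prove. Otherwise $y$ is monic of degree $d$. Choose $z$ as in theorem \ref{Criterion}, 2), and translate it so that $y$ has no term in $z^{d-1}$. Give $x$ and $z$ the weights $1$ and $s$, where $s\geq e$ is minimal such that the leading term $x^{-de}z^d$ has maximal weight in $y$. By \ref{Reduced}, the initial form of $x^ib_j$ is the monomial $x^i\ell_jz^j$.

If $s=e$, then $y$ has weight $0$. So $y\in K[b_N]$, and we are done. If $s>e$, the associated graded algebra is $K[\xi,\eta]^{\mu_N}$, where $\xi=x^{1/N}$, $\eta=x^{-e}z$, and $\mu_N$ acts freely off the origin. A locally nilpotent derivation with kernel $K[y]$ induces a nonzero homogeneous one which kills the initial form of $y$. It lifts to $K[\xi,\eta]$, where its kernel is generated by a variable by Rentschler's theorem \cite{Ren}.

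The initial form of $y$ is therefore a power of a homogeneous variable. It contains $\eta^d$, is not a monomial, and has no term in $\eta^{d-1}$. So this variable is $\eta^n+c\xi$ with $n\geq2$ and $c\neq0$. Hence $b_N$, whose initial form is $\eta^N$, has weight $1/n$. On a general fiber of $y$ we have $z=O(x^s)$ at infinity, so $b_N$ has degree at most $d/n<d$ there. This completes the induction.

Finally, $x$ is monic of degree $N$ for the ruling $b_N$. So $N$ cannot increase under a reversion, and it is therefore constant.
\end{proof}

\section{Degenerations of rulings}

Let $f:X\to C$ be a smooth affine family of connected surfaces over a smooth curve. Fix a point $o\in C$ with local parameter $t$, and put
\[
R=\bc[[t]],\quad K=\bc((t)),\quad B=\cO(X\times_C\Spec R),\quad A=B[1/t],\quad Y=\Spec A,\quad D=X_o .
\]
We write $\ord$ for the $t$-adic valuation, and a bar for reduction modulo $t$. By Artin approximation \cite{Ar}, $f$ is \'etale locally trivial at $o$ as soon as $B\simeq\cO(D)\otimes R$. If $f$ is a $V$-fibration, it becomes trivial after a dominant \'etale base change \cite{KR}. In particular $Y_{\bar K}\simeq V_{\bar K}$.

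\begin{para}\label{Top}
Embed $X$ in $\ba^M\times C$ near $o$, and let $U_s$ be the intersection of $X_s$ with a fixed large closed ball. For $s$ close to $o$, the $U_s$ form a trivial bundle of manifolds with boundary, and $U_o$ is a deformation retract of $D$. The \emph{specialization maps} are the restrictions
\[
H^i(X_s,\bz)\to H^i(U_s,\bz)\simeq H^i(D,\bz).
\]
By the Morse theory of Andreotti and Frankel \cite{AF}, $X_s$ is obtained from $U_s$ by attaching cells of dimension at most $2$. So the specialization map is onto for $i=2$.
\end{para}

\begin{para}\label{Standing}
In sections 2 and 3, we assume either that $f$ is a $V$-fibration, where $V$ has a ruling, or that $f$ is as in theorem \ref{Dan}. In the second case $Y_{\bar K}$ is also a surface $xy=p(z)$ with $\deg p=n$, because the geometric generic fiber over a countable field of definition becomes a closed fiber after a field extension \cite[Lemma 1]{KR}.

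By theorem \ref{Criterion} and proposition \ref{Connect}, all the rulings of $Y_{\bar K}$ and of $D$ have the same $N$ and the same $a$. If $a\leq0$, the ruling is unique up to an affine substitution, so they also have the same $\delta_j$ and the same $N_1$.
\end{para}

\subsection{The generic fiber}

\begin{lem}\label{Pic}
The specialization map $\Pic Y_{\bar K}\to\Pic D$ is bijective. The monodromy around $o$ acts trivially on the first homology group at infinity $H_1^\infty(X_s)$.
\end{lem}

\begin{proof}
A complex surface with a ruling is rational, and its boundary is a tree of rational curves. It has $H^1=0$ and $H^2=\Pic$. So $H^2(X_s)\to H^2(D)$ is a surjection between isomorphic finitely generated groups, hence a bijection. After a finite base change, $\Pic Y_{\bar K}$ is generated by line bundles on $X$ and is identified with $\Pic X_s$ for general $s$. This gives the first assertion.

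It also follows that $U_s\to X_s$ is a homology equivalence. By excision and duality, both $H_1(\partial U_s)$ and $H_1^\infty(X_s)$ map isomorphically onto $H_1$ of the complement of the interior of $U_s$. As the $\partial U_s$ form a trivial bundle, the second assertion follows.
\end{proof}

\begin{prop}\label{Rational}
The surface $Y$ has a ruling defined over $K$.
\end{prop}

\begin{proof}
If $a\leq0$, the unique $\ba^1$-fibration of $Y_{\bar K}$ descends to $K$, and we conclude because the affine line has no nontrivial forms.

Suppose that $a>0$. By \cite{Giz,Dub}, the boundary of every minimal normal crossing completion of $Y_{\bar K}$ is a chain. Take a simple normal crossing completion over $K$. Call a geometric boundary component \emph{superfluous} if it is a $(-1)$-curve meeting at most two others, and contract Galois orbits of disjoint superfluous components as long as possible.

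If none remains, the boundary is a chain. Otherwise, since the boundary is a tree, exactly two remain, and they are adjacent and conjugate. Contracting one of them over $\bar K$ turns the other into a $0$-curve. Elementary transformations at this curve make the completion minimal without changing the shape of the boundary. So the boundary is a chain in this case too.

Suppose that the Galois group reverses the chain. After blowing up the middle node if necessary, the chain consists of a central curve and two disjoint branches, $T$ and its conjugate $T'$. The group $H_1^\infty$ is the cokernel of the intersection matrix of the chain, which is nondegenerate. By lemma \ref{Pic}, the two ends have the same class in it. So there is an integral divisor supported on the chain which has degree $1$ on the first component, $-1$ on the last and $0$ on the others.

This divisor is unique, hence anti-invariant, hence supported on $T\cup T'$. Thus the class of the first component vanishes in the cokernel of the intersection matrix of $T$. Since this class is a generator, $T$ is unimodular. By the Hodge index theorem, $T$ is negative definite. So $T$ and $T'$ can be contracted to smooth points, leaving a single smooth curve.

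We may therefore assume that every component of the chain is defined over $K$. Each one is $\mathbb P^1_K$, as the Brauer group of $K$ is trivial. The chain is not negative definite. So it can be transformed into a chain of at least two curves beginning with a $0$-curve, by contractions and by blowing up nodes or arbitrary smooth points of the end components \cite{FKZg}. All this can be done over $K$, and the pencil of the $0$-curve gives a ruling.
\end{proof}

\subsection{An Abhyankar--Moh formula}

\begin{para}
Let $x$ be a ruling of $Y$. Since $K$ is complete and $\bigcap t^kB=0$, an affine substitution makes $x$ an element of $B$ with nonconstant reduction. A locally nilpotent derivation with kernel $K[x]$, multiplied by a suitable power of $t$, induces a nonzero one on $D$. Hence $\bar x=F(\theta)$ for a ruling $\theta$ of $D$ and a polynomial $F$. We call $m=\deg F$ the \emph{degree} of the ruling $x$.

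A component of a degenerate fiber $x=c$ has a nonzero class in $\Pic Y_{\bar K}$. If $c$ were not integral over $R$, this class would specialize to $0$, contrary to lemma \ref{Pic}. So there is a coordinate $z$ such that $A[1/h]=K[x,1/h][z]$ for some $h\in R[x]$ with leading coefficient $1$. We call such a coordinate \emph{admissible}, and we fix one. From now on $\Lambda=K\langle x\rangle$, and $\hat B$ is the $t$-adic completion of $B$.
\end{para}

\begin{lem}\label{Lift}
Let $\bar P\in\cO(D)$ be monic of degree $N$ for $\theta$. There is a monic element $P\in A_\Lambda$ of degree $mN$ which lies in $\hat B$ and reduces to $\bar P$. Moreover $\hat B/(P)$ is free over $R\langle x\rangle$, and $A_\Lambda/(P)=(\hat B/(P))[1/t]$.
\end{lem}

\begin{proof}
Let $P_0\in B$ be any lift of $\bar P$. By Nakayama's lemma, $Z=\hat B/(P_0)$ is free of rank $mN$ over $R\langle x\rangle$, and it is a quotient of $B\otimes_{R[x]}R\langle x\rangle$. The kernel $J$ of $A_\Lambda\to Z[1/t]$ is then an invertible ideal. Since $Z$ is complete, $J$ generates the ideal $(P_0)$ of $\hat B[1/t]$. Consider the maps
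\[
\Pic A\to\Pic A_\Lambda\to\Pic\hat B[1/t]=\Pic\hat B\to\Pic D .
\]
The first is onto, since both groups are generated by fiber components. The composite is injective by lemma \ref{Pic}. So $J$ is principal. A generator of $J$ differs from $P_0$ by a unit of $\hat B[1/t]$, and the units of $D$ are constant. Multiplying it by an element of $K^*$ gives $P$.
\end{proof}

We fix $P$, with $\bar P$ chosen to have no multiple factor.

\begin{para}\label{Discs}
Invert in $B$ the elements of $R[x]\setminus tR[x]$, and complete. By Hensel's lemma, we can lift $\theta$ so that $x=F(\theta)$. After inverting $t$, the resulting ring is a Tate algebra $\bc(\theta)((t))\langle\zeta\rangle$, where $\bar\zeta$ is a coordinate of $(D,\theta)$. The subring $\bc(x)((t))[z]$ is dense in it. So a point of this algebra over an algebraic closure of $\bc(x)((t))$ is determined by the value of $z$.

In particular the power series $z$ is injective on the unit disc. Changing the lift $\zeta$, we can therefore write
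\[
z=\varphi+\psi\zeta,\qquad\varphi,\psi\in\bc(\theta)((t)).
\]
We regard $\varphi$ and $\psi$ as elements of $\bc((1/\theta))((t))$. This field is a cyclic extension of degree $m$ of $\bc((1/x))((t))$, with group $G$. By the same density, the $m$ conjugate discs are disjoint:
\begin{equation}\label{Disjoint}
\ord(\sigma\varphi-\varphi)<\ord\psi\qquad\text{for }\sigma\in G\setminus\{1\}.
\end{equation}

For a nonzero $u\in\bc((1/\theta))((t))$, let $\deg_\theta u$ be the degree in $\theta$ of its first nonzero $t$-coefficient. We write $|u|<|u'|$ if $\ord u>\ord u'$, or if the orders are equal and $\deg_\theta u<\deg_\theta u'$. This is a Henselian valuation of rank $2$ with residue field $\bc$. We extend it, together with $\ord$ and $\deg_\theta$, to an algebraic closure $\Omega$. The units of $\Lambda$ have $\deg_\theta=0$. Since $z$ is admissible, $\deg_\theta\ell_j=m\deg\ell_j$.

The polynomial $P(\varphi+\psi\zeta)$ reduces to $\bar P$. So $P$ has $N$ roots $\varphi+\psi\zeta_k$, where the $\zeta_k$ reduce to the distinct roots of $\bar P$. Their conjugates give all the $mN$ roots of $P$.
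\end{para}

\begin{prop}\label{Formula}
Put $\varepsilon_\sigma=\deg_\theta(\sigma\varphi-\varphi)-me$ for $\sigma\neq1$. Then $\sum_{\sigma\neq1}\varepsilon_\sigma=(m-1)a$.
\end{prop}

\begin{proof}
Let $S=\sum_{\sigma\neq1}\deg_\theta(\sigma\varphi-\varphi)$, and mark the invariants of $(D,\theta,\bar\zeta)$ with a prime. Up to a constant factor, the leading coefficient of $\bar P$ is the first $t$-coefficient of $\ell_{mN}\psi^N\prod_{\sigma\neq1}(\varphi-\sigma\varphi)^N$. Taking degrees, we get
\begin{equation}\label{First}
\deg_\theta\psi+S=m^2e-e'.
\end{equation}

We now compute in two ways the degree in $x$ of the discriminant of $\cO(D)/(\bar P)$ over $\bc[\bar x]$. Put $\Delta=\deg_\theta\prod_{k\neq l}(\zeta_k-\zeta_l)$. The tower formula through $\bc[\theta]$ gives
\[
N(m-1)+2\sum_{j<N}\deg\ell'_j+\Delta .
\]
By lemma \ref{Lift}, we may also use the basis $b_0,\ldots,b_{mN-1}$ of $A_\Lambda/(P)$. Its discriminant is, up to sign, the product of the $\ell_j^2$ and of the differences of the roots of $P$. By (\ref{Disjoint}), this gives
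\[
2\sum_{j<mN}\deg\ell_j+N^2S+N(N-1)\deg_\theta\psi+\Delta .
\]
By the definition of $a$, we have
\[
2\sum_{j<mN}\deg\ell_j=mN(1-a)-mN(mN-1)e,\qquad2\sum_{j<N}\deg\ell'_j=N(1-a)-N(N-1)e'.
\]
Equating the two expressions and eliminating $\deg_\theta\psi$ by (\ref{First}), we obtain $S-m(m-1)e=(m-1)a$.
\end{proof}

\begin{lem}\label{Coprime}
The integers $m$ and $N$ are relatively prime.
\end{lem}

\begin{proof}
If $a>0$, proposition \ref{Formula} reads $\sum N\varepsilon_\sigma=m-1$. Each $N\varepsilon_\sigma$ lies in $N\bz+m\bz$, and the assertion follows.

Suppose that $a\leq0$. After a finite extension of $K$, which does not change $m$, the components of the degenerate fibers of $x$ are defined over $K$. Let $L$ be one of them. Its closure in $\Spec B$ cuts on $D$ a divisor $L_0$, vertical for $\theta$. This closure meets $\Spec\hat B/(P)$ in a finite flat $R$-scheme. Comparing the lengths of its two fibers gives $N\lambda(L_0)=mN\lambda(L)$. By lemma \ref{Pic}, it follows that $\lambda(\Pic D)=m\,\lambda(\Pic Y_{\bar K})$. Both $\lambda(\Pic D)$ and $\lambda(\Pic Y_{\bar K})$ are cyclic of order $N_1$. So $m$ is prime to $N_1$, hence to $N$ by lemma \ref{Lambda}.
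\end{proof}

\begin{para}
The distinct values of $|\sigma\varphi-\varphi|$, in decreasing order, define subgroups $G=G_1\supsetneq\cdots\supsetneq G_{k+1}=\{1\}$, the $i$-th value being taken on $G_i\setminus G_{i+1}$. For $1\leq i\leq k$ we put
\[
d_i=\#G_i,\qquad n_i=\#(G_i/G_{i+1}),\qquad s_i=m/d_i,\qquad\varphi_i=\frac1{d_i}\sum_{\sigma\in G_i}\sigma\varphi,\qquad u_i=\varphi-\varphi_i .
\]
Then $|u_i|$ is the $i$-th value. The residue of $\sigma u_i/u_i$ is a character of $G_i$ with kernel $G_{i+1}$. Define
\[
\rho_i=\deg_\theta u_i-me+\frac1{d_i}\sum_{\sigma\notin G_i}\varepsilon_\sigma .
\]
When $i$ is replaced by $i+1$, the last term increases by $(n_i-1)\rho_i$. So proposition \ref{Formula} becomes
\begin{equation}\label{AMformula}
\sum_{i=1}^k(n_i-1)\rho_i=(m-1)a .
\end{equation}
\end{para}

\begin{prop}\label{Positive}
Suppose that $m>1$. Then $\rho_i\geq0$ for every $i$, and $\rho_1>0$.
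\end{prop}

\begin{proof}
Divide $P$ by a unit of $\Lambda$, so that it has the same leading term as $(b_N^{s_i})^{d_i}$. By lemmas \ref{Monic} and \ref{Root}, its approximate $d_i$-th root $g$ belongs to $A_\Lambda$. We shall show that $g$ reduces to a polynomial in $\theta$ of degree $N\rho_i$.

Let $q=\prod_{\sigma\in G/G_i}(z-\sigma\varphi_i)$, and put
\[
q_*=\frac{q}{q(\varphi)},\qquad g_*=\frac{g}{\ell_N^{s_i}q(\varphi)^N},\qquad P_*=\frac{P}{\ell_N^mq(\varphi)^{Nd_i}} .
\]
The set $E(q_*)\subset\Omega$ is the disjoint union of the $s_i$ discs of radius $|u_i|$ centered at the $\sigma\varphi_i$. On the first disc we use the variable $w=(z-\varphi_i)/u_i$, and we reduce modulo the maximal ideal of $|\cdot|$. Then $q_*$ reduces to $w$. By the description of the roots of $P$, the polynomial $P_*$ lies in $\cO(q_*)$ and reduces to $(w^{n_i}-1)^{Nd_i/n_i}$. By lemmas \ref{Division} and \ref{Root}, we have $g_*\in\cO(q_*)$.

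Lagrange interpolation at the centers shows that an element of $\cO(q_*)$ of degree $<s_i$ has a constant reduction. By lemma \ref{Division}, an element of degree $<js_i$ then has a reduction of degree $<j$. Apply this to $g_*-q_*^N$ and to $P_*-g_*^{d_i}$. We see that the reduction of $g_*$ is the approximate $d_i$-th root of the reduction of $P_*$, namely
\[
\sum_{j=0}^{\lfloor\alpha\rfloor}(-1)^j\binom{\alpha}{j}w^{N-jn_i},\qquad\alpha=N/n_i .
\]
Its value at $w=1$ is $(-1)^{\lfloor\alpha\rfloor}\binom{\alpha-1}{\lfloor\alpha\rfloor}$. This is not zero, because $\alpha\notin\bz$ by lemma \ref{Coprime}. Hence $|g_*(\varphi)|=1$. Since $\deg_\theta q(\varphi)=s_ime+\rho_i$, we get $\deg_\theta g(\varphi)=N\rho_i$.

By (\ref{Disjoint}) we have $\ord(\psi/u_i)>0$, so $g(\varphi+\psi\zeta)/g(\varphi)\equiv1$ modulo $t$. Thus a multiple of $g$ by a power of $t$ lies in $\hat B$ and reduces to a nonzero element of $\cO(D)\cap\bc(\theta)=\bc[\theta]$ of degree $N\rho_i$. So $\rho_i\geq0$.

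If $\rho_1=0$, then $me=\deg_\theta u_1$ is an integer. As $Ne\in\bz$, lemma \ref{Coprime} gives $e\in\bz$. Then $m$ divides $\deg_\theta u_1$, and the character of $G$ defined by $u_1$ is trivial. This is a contradiction.
\end{proof}

\subsection{Lowering the degree}

\begin{thm}\label{DegreeOne}
The surface $Y$ has a ruling of degree $1$.
\end{thm}

\begin{proof}
By proposition \ref{Rational}, there is a ruling $x$ of minimal degree $m$. Suppose that $m>1$. By (\ref{AMformula}) and proposition \ref{Positive}, we have $a>0$. So $a=1/N$, and
\[
0<N\rho_1\leq m-1 .
\]
We shall find a reversion of degree $N\rho_1$.

By theorem \ref{Criterion}, we may assume that $\ell_j=x^{-\lfloor je\rfloor}$ and $A[1/x]=K[x^{\pm1}][z]$. The mean of the roots of $P$ lies in $\Lambda[1/x]$, and it differs from $\varphi_1$ by an element of order at least $\ord\psi$. So there is $\beta\in K[x^{\pm1}]$ with $\ord(\beta-\varphi_1)>\ord u_1$. Replace $z$ by $t^{-\ord u_1}(z-\beta)$. Now $\ord\varphi=0$, $\ord\psi>0$, $\deg_\theta\varphi=me+\rho_1$, and all the roots of $P$ have order $0$.

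We claim that the reduced basis of $(x,z)$ has its coefficients in $R[x^{\pm1}]$. Suppose not. After adjoining a root of $t$, there is a scalar $r$ of negative order such that the reduced basis of $(x,z/r)$ has integral coefficients and one of its reductions $\bar b_j$, $j\leq N$, is not a monomial. The elements of $A_\Lambda$ with integral coefficients in $z/r$ are the $R\langle x\rangle$-combinations of this basis. So their reductions form a ring $\bar A\subset\bc[x^{\pm1},z]$, with $\bc[x]$-basis $(\bar b_j)$.

The ring $\gr\bar A=\bigoplus x^{-\lfloor je\rfloor}\bc[x]z^j$ is normal, hence so is $\bar A$. In the coordinate $z/r$, the roots of $P$ have positive order. Thus $\bar A$ contains $(x^{-Ne}z^N)^m$, and by normality it contains every $x^{-\lfloor je\rfloor}z^j$. By the uniqueness of a reduced basis, these monomials are the $\bar b_j$. This contradiction proves the claim.

It follows that $b_N$ lies in $B$, and that its reduction is that of $b_N(\varphi)$. The leading term of $b_N$ contributes the degree $N\rho_1$ in $\theta$. For $i<N$, the term $c_{iN}z^i$ contributes less than $i\rho_1$, because $\deg c_{iN}<-ie$. So $b_N$ is a ruling of degree $N\rho_1<m$, contrary to the choice of $x$.
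\end{proof}

\section{Families of surfaces ruled over the line}

We keep the assumptions of \ref{Standing}. A ruling of degree $1$ need not give isomorphic \emph{fibered} surfaces on the generic and the special fiber. We get around this by lifting every ruling of $D$.

\subsection{Lifting reduced bases}

\begin{prop}\label{Bases}
Let $\theta$ be a ruling of $D$ and let $\bar\zeta$ be a coordinate. There are a ruling $x\in B$ of $Y$ with $\bar x=\theta$ and a coordinate $z$ such that the reduced basis of $(x,z)$ is an $R[x]$-basis of $B$, and reduces to the reduced basis of $(\theta,\bar\zeta)$.
\end{prop}

\begin{proof}
Suppose first that $\theta=\bar x$ for a ruling $x$ of degree $1$. In \ref{Discs} there is then a single disc. It contains the mean of the roots of $P$, hence an element $\beta$ of $K[x,1/h]$. Replace $z$ by $t^{-\ord\psi}(z-\beta)$, and then make an affine substitution with coefficients in $\bc(x)$. We obtain an admissible coordinate $z$ such that $\ord$ is the Gauss valuation of $K(x)[z]$ and $\bar z=\bar\zeta$.

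Now (\ref{First}) gives $e=e'$. We also have $\delta_j=\delta'_j$, by \ref{Standing} if $a\leq0$, and because $\delta_j=\{je\}$ if $a>0$. Hence $\deg\ell_j=\deg\ell'_j$ for all $j$.

Let $B_j\subset B$ and $\cO(D)_j\subset\cO(D)$ be the sets of elements of degree $\leq j$. The module $B_j$ is the intersection of a $K[x]$-lattice and an $R[x]_{(t)}$-lattice. So it is reflexive of finite type over $R[x]$, hence projective, with determinant $\ell_0\cdots\ell_jR[x]$. Thus $B_j/tB_j$ is a sublattice of $\cO(D)_j$ whose determinant has the same degree. The two are therefore equal.

It follows that $B_j/B_{j-1}$ has no $t$-torsion and is free modulo $t$. So it is projective, and the leading coefficient identifies it with $\ell_jR[x]$. Hence $B$ has a basis with leading terms $\ell_jz^j$. The Euclidean divisions which make this basis reduced take place in $R[x]$, since $z$ is admissible, and they commute with reduction. This proves the assertion for $\theta$.

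If $a>0$, this shows that every reversion of $\theta$ is again the reduction of a ruling of degree $1$, namely $b_N$. By theorem \ref{DegreeOne} and proposition \ref{Connect}, every ruling of $D$ is of this kind. If $a\leq0$, the same holds by uniqueness of the ruling.
\end{proof}

\subsection{Local triviality}

\begin{thm}\label{Ruled}
If $V$ has a ruling, then every $V$-fibration over a smooth curve is a $V$-bundle.
\end{thm}

\begin{proof}
Let $k_0\subset\bc$ be a countable field over which $V$ is defined. By \ref{Reduced} and \ref{Standing}, the number of structure constants of a pair $(\theta,\bar\zeta)$ on $D\simeq V$ is bounded. Choose a pair whose structure constants $\bar\gamma$ generate a field of maximal transcendence degree over $k_0$. Lift it by proposition \ref{Bases}. The structure constants $\gamma$ of $(x,z)$ lie in $R$ and reduce to $\bar\gamma$.

The fields $\bar K$ and $\bc$ are isomorphic over $k_0$, and $Y_{\bar K}\simeq V_{\bar K}$. So $(x,z)$ is carried to a pair on $V$. By maximality, the transcendence degree of $k_0(\gamma)$ is at most that of $k_0(\bar\gamma)$. The surjection $k_0[\gamma]\to k_0[\bar\gamma]$ is therefore an isomorphism.

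By Hensel's lemma, its inverse extends to a $k_0$-homomorphism $\iota:\bc\to R$ which is a section of the residue map. The algebras $B$ and $\cO(D)\otimes_{\bc,\iota}R$ have the same structure constants, so they are isomorphic. As $D\simeq V$ is defined over $k_0$, the second one is isomorphic to $\cO(V)\otimes_\bc R$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Dan}]
Apply proposition \ref{Bases} to the standard ruling and coordinate of $D$, so that $e=1/n$. Take $z=b_1$ as a new coordinate. By theorem \ref{Criterion}, after translating $x$ by an element of $R$, we have $\ell_j=x^{-\lfloor j/n\rfloor}$. With $y=b_n$, the elements $z^jy^i$, $0\leq j<n$, then form an $R[x]$-basis of $B$. Hence $xy=z^n+\sum_{j=1}^nc_j(x)z^{n-j}$ with $c_j\in R[x]$. Changing $y$, we can take $c_j\in R$. This gives the required presentation of $B$, and Artin approximation concludes.
\end{proof}

\section{The remaining surfaces}

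Let $f$ be a $V$-fibration, where $V$ has no ruling. Then either $V$ has no nontrivial $\ga$-action, or it has an $\ba^1$-fibration onto an affine curve other than $\ba^1$. We keep the notation fixed at the beginning of section 2.

\begin{para}\label{Descent}
Let $R'=\bc[[t']]$ be a finite extension of $R$, and let $\mathcal G$ be the group of $R'$-automorphisms of $V_{R'}$ congruent to the identity. Suppose that $\mathcal G$ has a finite Galois-stable normal series with uniquely divisible abelian quotients. Then the Galois cohomology set $H^1$ of $\mathcal G$ is trivial. The Galois group acts trivially on the special fiber, so $B\otimes_RR'\simeq\cO(V)\otimes R'$ implies $B\simeq\cO(V)\otimes R$.

We check this condition in both cases below. We may then make a finite base change, and assume that $f$ is trivial over a punctured neighborhood of $o$. The derivation $E=t\,d/dt$ then acts on $A=\cO(V)\otimes K$.
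\end{para}

\subsection{Surfaces without $\ga$-actions}

\begin{prop}\label{Rigid}
If $V$ has no nontrivial $\ga$-action, then $f$ is a $V$-bundle.
\end{prop}

\begin{proof}
By a theorem of Perepechko and Zaidenberg \cite{PZ}, the identity component of $\Aut V$ is an algebraic torus $T$. So $\mathcal G\simeq(1+t'R')^{\dim T}$, and \ref{Descent} applies.

Let $\partial$ be $E$ or an element of the Lie algebra of $T$. Let $j\geq0$ be minimal such that $t^j\partial$ preserves $B$. Every element of $A$ lies in some $W\otimes t^{-k}R$, where $W$ is a finite-dimensional $T$-stable subspace of $\cO(V)$, and this lattice is stable under $\partial$. If $j>0$, it follows that $t^j\partial$ induces a nonzero locally nilpotent derivation of $\cO(D)$, which is impossible. So $\partial$ preserves $B$.

Therefore $T\times\mathbb G_m$ acts on $B^\circ=B\cap\cO(V)[t^{\pm1}]$, and on $B^\circ/tB^\circ=\cO(D)$. As $D\simeq V$, a nontrivial one-parameter subgroup acts trivially on $D$. For this subgroup, every homogeneous element of $B^\circ$ is a power of $t$ times an invariant. So $t$ has nonzero weight and $B^\circ=B^\circ_0[t]$, where the ring of invariants $B^\circ_0$ is isomorphic to $\cO(D)$. Hence $B=B^\circ_0\otimes R$.
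\end{proof}

\subsection{Surfaces fibered over other curves}

Let $\pi:V\to\Gamma$ be a surjective $\ba^1$-fibration onto a smooth affine curve $\Gamma\not\simeq\ba^1$. It is unique, because $\Gamma$ receives no nonconstant morphism from $\ba^1$. We have $H^1(V,\bz)=H^1(\Gamma,\bz)\neq0$.

Let $z$ be a coordinate on the generic fiber of $\pi$. Let $I\subset\bc(\Gamma)$ be the module of the coefficients of $z$ in the regular functions of degree $\leq1$. Let $\mathfrak a$ be the module of those $\alpha\in\bc(\Gamma)$ for which $\alpha\partial_z$ preserves $\cO(V)$. The colength of the ideal $\mathfrak aI\subset\cO(\Gamma)$ is an invariant of $V$. If $\cO(V)$ is graded by the degree in some coordinate, then $\pi$ is a line bundle, since $V$ is smooth.

\begin{prop}\label{OtherBase}
If the specialization map on $H^1$ is bijective, then $f$ is \'etale locally trivial at $o$.
\end{prop}

\begin{proof}
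We first check the condition of \ref{Descent}. An element of $\mathcal G$ preserves $\pi$ and its degenerate fibers. So $\mathcal G$ acts trivially on $\Gamma$ unless $V=\bc^*\times\ba^1$, in which case it acts through $1+t'R'$. An element acting trivially on $\Gamma$ has the form $z\mapsto\mu z+\beta$ with $\mu\in1+t'R'$. If $\mu\neq1$ occurs, the eigenspaces of this element define a grading. Then $\pi$ is a line bundle, and every $\mu$ occurs. The elements with $\mu=1$ form the group $\mathfrak a\otimes t'R'$. So \ref{Descent} applies.

The trivialization outside $o$ gives a morphism $X\setminus D\to\Gamma$. It extends to a map into the completion of $\Gamma$ at the general point of $D$. Suppose that it contracts $D$ to a point $p$. Loops generating $H_1(D)$ can be chosen in the domain of definition, and their translates in $X_s$ are mapped near $p$. By hypothesis, a small loop around $p$ then generates $H_1(\Gamma,\bq)$.

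So $\Gamma=\bc^*$, and its coordinate $u$ is $t^k$ times a unit of $X$, with $k\neq0$. The closures of the degenerate fibers $u=c$ do not meet $D$. Their components generate $H^2(V)=\Pic V$, so $H^2(D)=0$ by \ref{Top}. Thus $V=\bc^*\times\ba^1$, and we can change the trivialization by replacing $u$ with $t^{-k}u$.

We may therefore assume that $D$ dominates $\Gamma$, so that $\cO(\Gamma)\subset B$. The morphism $D\to\Gamma$ is the composite of $\pi$ and of a dominant endomorphism of $\Gamma$ which is bijective on $H^1$, hence an automorphism. So it is the $\ba^1$-fibration of $D$. The argument of \ref{Discs} now shows that $\ord$ is the Gauss valuation for
\[
\zeta=t^{-j}(z-\varphi),\qquad\varphi=\sum_{i<j}\alpha_it^i\in\bc(\Gamma)[t^{\pm1}].
\]
Changing $z$, we assume that $\varphi$ has no constant term.

Let $I'$ and $\mathfrak a'$ be the modules attached to $(D,\bar\zeta)$. For $\alpha\in\mathfrak a$, the derivation $\alpha\partial_\zeta$ preserves $B$, so $\mathfrak a\subset\mathfrak a'$. As in proposition \ref{Bases}, $B_1$ is projective over $\cO(\Gamma)\otimes R$ with determinant $I\otimes R$, so $I\subset I'$. Since $\mathfrak aI$ and $\mathfrak a'I'$ have the same colength, both inclusions are equalities. In particular $B_1\simeq(\cO(\Gamma)\oplus I)\otimes R$ maps onto $\cO(D)_1$. If $\pi$ is a line bundle, it follows that $B$ is the symmetric algebra of $I\otimes R$, and we are done.

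Suppose that $\pi$ is not a line bundle. If $\varphi\neq0$, let $\alpha_it^i$ be its first term. Then $t^{j-i}E$ preserves $B$ and induces $-i\alpha_i\partial_{\bar\zeta}$ on $D$. So $\alpha_i\in\mathfrak a'=\mathfrak a$, and an automorphism of $V_K$ removes this term from $\varphi$. Repeating this, we reach $\varphi=0$. Then $E$ preserves $B$ and induces $-j\bar\zeta\partial_{\bar\zeta}$ on $D$. As $\cO(D)$ is not graded by the degree in $\bar\zeta$, we have $j=0$. Hence $B=\cO(V)\otimes R$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Main}]
The condition in 2) clearly holds for a $V$-bundle, and it is automatic when $b_1(V)=0$. It is sufficient by theorem \ref{Ruled} and propositions \ref{Rigid} and \ref{OtherBase}.
\end{proof}

\begin{example}\label{Counter}
Let $X$ be the open subset $1+tu\neq0$ of the threefold $uv=1+tw$. Every fiber of $t:X\to\ba^1$ is isomorphic to $\bc^*\times\ba^1$. The unit $1+tu$ generates $H^1$ of the general fiber, but it is constant on the fiber $t=0$. So this fibration is not a bundle.
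\end{example}

\begin{cor}
Let $V$ be a smooth affine surface with $b_1(V)=0$. A $V$-fibration over a normal variety $S$ is a $V$-bundle outside a closed subset of codimension at least $2$.
\end{cor}

\begin{proof}
By \cite{KR}, all geometric fibers are isomorphic to $V$ over their fields of definition. Near the general point of a prime divisor, choose a smooth morphism $S\to\ba^{\dim S-1}$ which is \'etale on the divisor. Its geometric generic fiber is a smooth curve over a field isomorphic to $\bc$. Apply theorem \ref{Main} to this curve, and spread out the trivialization.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. S. Abhyankar and T. T. Moh, \emph{Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II}, J. Reine Angew. Math. 260 (1973), 47--83, and 261 (1973), 29--54.

\bibitem{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959), 713--717.

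\bibitem{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem{As} T. Asanuma, \emph{Polynomial fibre rings of algebras over Noetherian rings}, Invent. Math. 87 (1987), 101--127.

\bibitem{BD} J. Blanc and A. Dubouloz, \emph{Automorphisms of $\ba^1$-fibered affine surfaces}, Trans. Amer. Math. Soc. 363 (2011), 5887--5924.

\bibitem{DG} V. I. Danilov and M. H. Gizatullin, \emph{Automorphisms of affine surfaces I, II}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975) and 41 (1977).

\bibitem{Dub} A. Dubouloz, \emph{Completions of normal affine surfaces with a trivial Makar-Limanov invariant}, Michigan Math. J. 52 (2004), 289--308.

\bibitem{DubE} A. Dubouloz, \emph{Embeddings of generalized Danielewski surfaces in affine spaces}, arXiv preprint, March 2004.

\bibitem{FG} W. Fischer and H. Grauert, \emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

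\bibitem{FKZg} H. Flenner, S. Kaliman and M. Zaidenberg, \emph{Birational transformations of weighted graphs}, in Affine Algebraic Geometry, Osaka Univ. Press, 2007, 107--147.

\bibitem{FKZ} H. Flenner, S. Kaliman and M. Zaidenberg, \emph{Deformation equivalence of affine ruled surfaces}, arXiv:1305.5366.

\bibitem{Giz} M. H. Gizatullin, \emph{Quasihomogeneous affine surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 1047--1071.

\bibitem{GMM} R. V. Gurjar, K. Masuda and M. Miyanishi, \emph{Deformations of $\ba^1$-fibrations}, arXiv:1403.6930.

\bibitem{KZ} S. Kaliman and M. Zaidenberg, \emph{Families of affine planes: the existence of a cylinder}, Michigan Math. J. 49 (2001), 353--367.

\bibitem{KR} H. Kraft and P. Russell, \emph{Families of group actions, generic isotriviality, and linearization}, Transform. Groups 19 (2014), 779--792; arXiv:1204.3196.

\bibitem{Miy} M. Miyanishi, \emph{Open Algebraic Surfaces}, CRM Monograph Series 12, Amer. Math. Soc., 2001.

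\bibitem{OAI} OpenAI, \emph{An explicit failure of complex affine-space cancellation}, preprint, September 2026.

\bibitem{Per} A. Perepechko, \emph{Neutral components of automorphism groups of (semi)rigid affine varieties}, arXiv:2609.10401.

\bibitem{PZ} A. Perepechko and M. Zaidenberg, \emph{Automorphism groups of rigid affine surfaces: the identity component}, arXiv:2208.09738.

\bibitem{Ren} R. Rentschler, \emph{Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris 267 (1968), 384--387.

\bibitem{Sat} A. Sathaye, \emph{Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.

\end{thebibliography}

\end{document}
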